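\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}

\title{A short proof of Brauer's Height Zero Conjecture\\ for metacyclic defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Sambale verified Brauer's Height Zero Conjecture for all blocks with metacyclic defect groups. We give a shorter proof of his theorem which covers every prime. Abelian defect groups are handled by the theorem of Kessar and Malle, as in the original. For a nonabelian defect group we obtain a character of positive height from a congruence modulo $p$ in the character ring of the defect group. No block invariant has to be computed or estimated.
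\end{abstract}

\textbf{Keywords:} Brauer's Height Zero Conjecture, metacyclic defect groups, Broué-Puig construction\\
\textbf{AMS classification:} 20C15, 20C20

\section{Introduction}
Much of block theory asks how the characters of a block reflect the structure of its defect groups. Let $B$ be a $p$-block of a finite group $G$ with defect group $D$. The degree of every $\chi\in\Irr(B)$ is a multiple of $|G:D|_p$, and $\chi$ has \emph{height zero} if the quotient is prime to $p$. We write $k(B):=\lvert\Irr(B)\rvert$, and $k_0(B)$ for the number of characters of height zero. Brauer's Height Zero Conjecture says that $k_0(B)=k(B)$ if and only if $D$ is abelian.

The ``if'' direction is a theorem of Kessar and Malle \cite{KM}. Building on it, Sambale \cite{SambaleHZC} proved the conjecture for metacyclic $D$. For odd $p$ he separates split from nonsplit groups, and in the split case he compares two estimates. A lower bound for $k(B)$ comes from lower defect groups, the theory of cyclic blocks and an enumeration of the subsections. An upper bound for $k_0(B)$ comes from the inequalities in \cite{HKS}. For $p=2$ he uses the known block invariants \cite{Sambale2}, which rest on the work of Brauer \cite{Brauer} and Olsson \cite{Olsson} on tame blocks.
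Later Watanabe \cite{Watanabe} determined $k(B)$ for blocks with cyclic hyperfocal subgroup, a class which contains the nonabelian metacyclic case for odd $p$. The hyperfocal subalgebras of these blocks were recently described in \cite{HZZ}. By now the conjecture is known for all blocks through \cite{MNST,Ruhstorfer}, by way of the classification of the finite simple groups.

The purpose of this note is a direct proof of Sambale's theorem (Theorem~\ref{main} below). Like \cite{SambaleHZC}, we quote \cite{KM} for abelian $D$; we have nothing to add there, and it is the only place where the classification enters. The work in \cite{SambaleHZC} lies in the nonabelian case. Here we need only two general facts about characters in blocks, and the description of the fusion systems on metacyclic groups. The idea is to factorize the regular character of $D$ modulo $p$, and to carry the two factors into $B$ by the $*$-construction of Broué and Puig \cite{BP}. This yields two generalized characters of $B$ whose scalar product is prime to $p$. If all heights were zero, the same scalar product would be divisible by $p$. The numerical bounds of \cite{SambaleHZC} are neither used nor recovered.

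The following ideas are borrowed. Moving nonlinear characters of $D$ into $B$ in this way is the method of Broué and Puig for nilpotent blocks \cite{BPnil}. Robinson \cite{Robinson} showed that the fusion-stable linear characters of $D$ act freely on the characters of height zero; we reprove the case we need. His action was combined with congruences modulo $p$ in \cite{KLN}, and it was applied to metacyclic defect groups in \cite{SambaleAM} in order to sharpen the bounds from \cite{SambaleHZC}.

\section{The Height Zero Conjecture}
We keep the notation $G$, $B$ and $D$. Choose a Sylow $B$-subpair $(D,b_D)$, and let $\mathcal{F}$ be the corresponding (saturated) fusion system on $D$. The inertial quotient $\Out_{\mathcal{F}}(D)$ is a $p'$-group. The block is \emph{controlled} if every morphism of $\mathcal{F}$ extends to an element of $\Aut_{\mathcal{F}}(D)$. We call a class function of $D$ \emph{stable} if it is constant on the $\mathcal{F}$-conjugacy classes.

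Let us recall the $*$-construction. If $u$ runs through a set $\mathcal{R}$ of representatives for the $\mathcal{F}$-conjugacy classes of $D$, then the pairs $(u,b_u)\in(D,b_D)$ represent the $G$-conjugacy classes of $B$-subsections. For $\chi\in\mathbb{C}\Irr(B)$ let $\chi^{(u)}$ be the class function of $G$ which is zero outside the $p$-section of $u$ and satisfies $\chi^{(u)}(us)=\sum_{\varphi\in\IBr(b_u)}d^u_{\chi\varphi}\varphi(s)$ for $p$-regular $s\in\C_G(u)$. By Brauer's Second Main Theorem and the orthogonality relations, the maps $\chi\mapsto\chi^{(u)}$ are the projections of an orthogonal decomposition of $\mathbb{C}\Irr(B)$. For a stable class function $\theta$ put
\[\theta*\chi:=\sum_{u\in\mathcal{R}}\theta(u)\chi^{(u)}.\]
Since $\theta$ acts by a scalar on each summand of the decomposition, we have
\begin{equation}\label{rules}
1*\chi=\chi,\qquad(\theta\eta)*\chi=\theta*(\eta*\chi),\qquad(\theta*\chi,\eta*\chi)=(\theta\overline{\eta}*\chi,\chi),\qquad(\theta*\chi)(1)=\theta(1)\chi(1)
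\end{equation}
for stable $\theta$ and $\eta$. The regular character $\rho$ of $D$ is stable. The function $\rho*\chi$ equals $|D|\chi$ on the $p$-regular elements of $G$ and is zero elsewhere.

For nonabelian defect groups we quote the following results.
\begin{enumerate}[(A)]
\item If $\theta$ is a stable generalized character of $D$ and $\chi\in\mathbb{Z}\Irr(B)$, then $\theta*\chi\in\mathbb{Z}\Irr(B)$ (Broué and Puig \cite{BP}).
\item If $\chi\in\Irr(B)$ has height zero, then the integer
\[(\rho*\chi,\chi)=\frac{|D|}{|G|}\sum_{g\in G\ p\text{-regular}}|\chi(g)|^2\]
is prime to $p$ (a classical fact going back to Brauer; see Theorem~3.24 in \cite{Navarro}).
\item Let $D$ be nonabelian and metacyclic. If $p>2$, then $B$ is controlled (Proposition~5.4 in \cite{Stancu}). If $p=2$ and $D$ is not dihedral, semidihedral or (generalized) quaternion, then $\mathcal{F}=\mathcal{F}_D(D)$ (Theorem~1.1 in \cite{CG} or Theorem~1 in \cite{Sambale2}). Both are statements about abstract fusion systems and involve no character theory.
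\end{enumerate}

For generalized characters $\theta$ and $\eta$ of $D$ we write $\theta\equiv\eta\pmod{p}$ if $(\theta-\eta)/p$ is a generalized character. If $\theta$ and $\eta$ are stable, then so is this quotient, and (A) gives
\begin{equation}\label{cong}
\theta\equiv\eta\pmod{p}\quad\Longrightarrow\quad(\theta*\chi,\chi)\equiv(\eta*\chi,\chi)\pmod{p}\quad\text{for all }\chi\in\Irr(B).
\end{equation}
Let $\tau$ be the sum of the linear characters of $D$. All other irreducible characters of $D$ have degree divisible by $p$. Therefore
\begin{equation}\label{rho}
\rho=\tau+p\nu,\qquad\text{where}\qquad\nu:=\sum_{\substack{\zeta\in\Irr(D)\\\zeta(1)>1}}\frac{\zeta(1)}{p}\,\zeta\in\mathbb{Z}\Irr(D).
\end{equation}
Note that $\tau$ and $\nu$ are real-valued. They are unchanged by automorphisms of $D$ and by multiplication with linear characters.

We begin with the group theory. Part (ii) of the next lemma is a form of Huppert's transfer theorem for metacyclic Sylow subgroups (Satz~IV.8.6 in \cite{Huppert}).

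\begin{Lemma}\label{group}
Let $D$ be a nonabelian metacyclic $p$-group.
\begin{enumerate}[(i)]
\item Some $\psi\in\Irr(D)$ has degree $p$ and vanishes outside $\Phi(D)$.
\item If $p>2$, then every $p'$-subgroup $E\le\Out(D)$ fixes a linear character of $D$ of order $p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $P:=D/\Phi(D')$ and $V:=P/\Phi(P)=D/\Phi(D)$. Then $|V|=p^2$. Since $D'$ is cyclic, $P'$ has order $p$ and is central in $P$.

(i) We have $[a^p,b]=[a,b]^p=1$ for $a,b\in P$, so $\Phi(P)\le\Z(P)$. A nonlinear $\psi\in\Irr(P)$ thus has absolute value $\psi(1)$ on $\Phi(P)$. It follows that $1=(\psi,\psi)\ge\psi(1)^2/p^2\ge1$. Equality forces $\psi(1)=p$ and $\psi=0$ outside $\Phi(P)$. Now inflate $\psi$ to $D$.

(ii) Since $p$ is odd, $a\mapsto a^p$ is an endomorphism of $P$. Choose $\langle x\rangle\unlhd P$ with cyclic quotient. As $P/P'$ is not cyclic, $P'\le\langle x^p\rangle$. Hence $\Phi(P)$ consists of $p$-th powers. Let $q$ be the largest power of $p$ such that some nontrivial element of $P'$ is a $q$-th power in $P$, and let $A:=\{a\in P:a^q\in P'\}$. The epimorphism $A\to P'$, $a\mapsto a^q$ commutes with automorphisms, and it is trivial on $A\cap\Phi(P)$ by the choice of $q$. So $P'$ is isomorphic to one of the two composition factors of the $\mathbb{F}_pE$-module $V$. On the other hand, the commutator map shows that $E$ acts on $P'$ by the determinant of its action on $V$. Hence the other composition factor is trivial. By Maschke's Theorem it is a quotient of $V$, and any nontrivial irreducible character of this quotient will do.
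\end{proof}

These two characters are all that we need to know about $D$.

\begin{Proposition}\label{controlled}
Let $B$ be a controlled block with noncyclic defect group $D$. Suppose that $D$ has a stable linear character $\lambda$ of order $p$, and a character $\psi$ of degree $p$ which vanishes outside $\Phi(D)$. Then $k_0(B)<k(B)$.
\end{Proposition}
\begin{proof}
Let $E:=\Out_{\mathcal{F}}(D)$ and $e:=|E|$, so that $p\nmid e$. Since $B$ is controlled, the stable class functions are just the $E$-invariant ones. In particular $\tau$ and $\nu$ are stable, and so is $\widehat{\theta}:=\sum_{\alpha\in E}\theta^\alpha$ for every class function $\theta$ of $D$. Assume that $k_0(B)=k(B)$, and let $\chi\in\Irr(B)$ be arbitrary.

By (A) and \eqref{rules}, $\lambda*\chi$ is a generalized character of norm $1$ and positive degree. Thus $\langle\lambda\rangle$ permutes $\Irr(B)$. We show that there is no fixed point. Let $\Lambda:=1+\lambda+\ldots+\lambda^{p-1}$. Sorting the linear characters of $D$ into cosets of $\langle\lambda\rangle$, we get $\tau=\Lambda\sigma$ for a character $\sigma$. Then $e\rho\equiv e\tau=\widehat{\sigma}\Lambda\pmod{p}$. If $\lambda*\chi=\chi$, then \eqref{cong} and (A) give
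\[e(\rho*\chi,\chi)\equiv(\widehat{\sigma}\Lambda*\chi,\chi)=p(\widehat{\sigma}*\chi,\chi)\equiv0\pmod{p},\]
against (B). So every orbit has length $p$. Consequently, the scalar product of any two $\lambda$-fixed elements of $\mathbb{Z}\Irr(B)$ is divisible by $p$.

Since $\psi$ vanishes outside $\Phi(D)$, we have $\mu\psi=\psi$ for all $\mu\in\Irr(D/\Phi(D))$. This group contains $\lambda$, and its order is a multiple of $p^2$. Sorting the linear characters into its cosets, we see that $\psi\tau$ is $p^2$ times a character. Moreover, $\psi\rho=p\rho$. Now \eqref{rho} yields $\psi\nu=\rho-\psi\tau/p\equiv\rho\pmod{p}$, and summation over $E$ gives the factorization
\[\widehat{\psi}\nu\equiv e\rho\pmod{p}.\]
We have $\lambda\widehat{\psi}=\widehat{\lambda\psi}=\widehat{\psi}$ and $\lambda\nu=\nu$. Hence $\widehat{\psi}*\chi$ and $\nu*\chi$ are $\lambda$-fixed elements of $\mathbb{Z}\Irr(B)$. By \eqref{rules} and \eqref{cong} we conclude that
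\[0\equiv(\widehat{\psi}*\chi,\nu*\chi)=(\widehat{\psi}\nu*\chi,\chi)\equiv e(\rho*\chi,\chi)\pmod{p}.\]
This contradicts (B).
\end{proof}

The proof of Lemma~\ref{group}(i) works for every nonabelian $p$-group $D$ with two generators, if one replaces $\Phi(D')$ by a normal subgroup of $D$ of index $p$ in $D'$. Hence Proposition~\ref{controlled} applies to every controlled block with such a defect group, provided its focal subgroup is smaller than $D$.

In view of (C), three families of $2$-groups remain to be considered.

\section{The groups $D_{2^n}$, $SD_{2^n}$ and $Q_{2^n}$}
Here $B$ need not be controlled, and a stable linear character $\lambda\ne1$ need not exist. However, $\rho$ turns out to be a square modulo $2$, and the congruence $a^2\equiv a\pmod{2}$ takes over the role of $\lambda$. Our square root depends only on the orders of the elements, so the various fusion systems need not be distinguished.

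\begin{Proposition}\label{maxclass}
Let $B$ be a $2$-block whose defect group $D$ is dihedral, semidihedral or quaternion of order $2^n\ge8$. Then $k_0(B)<k(B)$.
\end{Proposition}
\begin{proof}
Define a stable class function of $D$ by
\[\eta(u):=\begin{cases}
0&\text{if $u$ has order }2^{n-1},\\
-2&\text{if $u$ has order }2^{n-2},\\
2&\text{otherwise}.
\end{cases}\]
Write $D=\langle x,y\rangle$ with $|D:\langle x\rangle|=2$. Then $D'=\langle x^2\rangle$ and $D/D'$ is a Klein four-group. Let $\psi\in\Irr(D)$ be the inflation of the nonlinear irreducible character of the group $D/\langle x^4\rangle$ of order $8$. Its values are $2$ on $\langle x^4\rangle$, $-2$ on $D'\setminus\langle x^4\rangle$ and $0$ outside $D'$. Thus $\psi^2=\tau$, and $\psi$ agrees with $\eta$ on $\langle x\rangle$.

We claim that $\eta=\psi+\mu-\mu'$ for linear characters $\mu$ and $\mu'$. If $D\cong Q_8$, then $\eta=\psi$ and we take $\mu=\mu'=1$. Otherwise the cosets $yD'$ and $xyD'$ are conjugacy classes of elements of order less than $2^{n-1}$. So $\eta$ has a constant value $\pm2$ on each of them. Since they form a basis of $D/D'$, there are linear characters $\mu$ and $\mu'$ with $\mu=\eta/2=-\mu'$ on both cosets. Then $\mu=\mu'$ on $\langle x\rangle$, and the claim follows. In particular $\eta$ is a generalized character, and
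\[\eta^2\equiv\psi^2+\mu^2+\mu'^2=\tau+2\equiv\rho\pmod{2}.\]

Now assume that $k_0(B)=k(B)$. Let $\chi\in\Irr(B)$, and use (A) to write $\eta*\chi=\sum_{\xi\in\Irr(B)}a_\xi\xi$ with $a_\xi\in\mathbb{Z}$. All the integers $\xi(1)/|G:D|_2$ are odd. Hence \eqref{cong} and \eqref{rules} give
\[(\rho*\chi,\chi)\equiv(\eta*\chi,\eta*\chi)=\sum_{\xi}a_\xi^2\equiv\sum_{\xi}a_\xi\frac{\xi(1)}{|G:D|_2}=\frac{2\chi(1)}{|G:D|_2}\equiv0\pmod{2}.\]
This contradicts (B).
\end{proof}

Putting the cases together, we arrive at the main result of \cite{SambaleHZC}.

\begin{Theorem}\label{main}
Let $p$ be any prime, and let $B$ be a $p$-block of a finite group with metacyclic defect group $D$. Then all irreducible characters of $B$ have height zero if and only if $D$ is abelian.
\end{Theorem}
\begin{proof}
By Theorem~1.1 in \cite{KM}, all irreducible characters in a block with abelian defect groups have height zero. So let $D$ be nonabelian. If $p=2$ and $D$ is dihedral, semidihedral or quaternion, then Proposition~\ref{maxclass} applies. In all other cases $B$ is controlled by (C). Moreover, $D$ has a stable linear character of order $p$. For $p>2$ this is Lemma~\ref{group}(ii) with $E=\Out_{\mathcal{F}}(D)$, and for $p=2$ every class function of $D$ is stable by (C). Now Lemma~\ref{group}(i) and Proposition~\ref{controlled} show that $k_0(B)<k(B)$.
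\end{proof}

\end{document}
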